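# Aspects of Decaying Branes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Particular BPS branes on the quintic are known to decay as the Kähler modulus is varied. We show that decay is the rule. In any Calabi-Yau family with a conifold point, every central charge has regular zeros. On any Calabi-Yau threefold, every B-brane is unstable after all but an exponentially small fraction of monodromies. On the quintic, the decay products of any brane, carried a distance $R$ in a typical direction, spread over a range of grades asymptotic to $\frac{5}{2\pi^2}R\log R$.

## 1 Introduction

Whether a D-brane is BPS depends on the moduli. Denef, Greene and Raugas [1] found numerically that some charges on the quintic exist at large radius but have a central charge vanishing at a regular point, so that they must decay on the way to small radius. Greene's talk [2] presents these examples alongside the study of quantum volume. Here we take up three questions that they raise. The first is which charges have regular zeros. We prove that all of them do, within a region of Teichmüller space that does not depend on the charge. The second is how much of Teichmüller space is left to a given brane. Our main result, Theorem 3, shows that it survives on an exponentially small fraction of the sheets. The third is how far from stable a brane typically is, and for the quintic we find the exact asymptotic answer.

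## 2 Regular Zeros

Consider a family of Calabi-Yau threefolds $W$ over an algebraic curve $G\backslash\mathbb H$, where $G$ is a Fuchsian group of finite covolume. The curve may be a whole moduli space, or may lie inside one of any dimension. For a 3-cycle $\gamma$ put
$$\Pi_\gamma(\tau)=\int_\gamma\Omega(\tau),\qquad \tau\in\mathbb H .$$
Up to normalization this is the central charge $Z(\gamma)$, and its modulus is the quantum volume of the mirror cycle. A zero in $\mathbb H$ is a *regular zero*, and a BPS state of charge $\gamma$ is not expected to exist there [3].

On the usual fundamental domain of the quintic, the standard 2-cycle and 4-cycle never collapse [2, 4]. On the universal cover, the average density of zeros is tied to Lyapunov exponents [5], and certain Wronskians of periods have no zeros at all [6]. One may therefore ask whether some charge avoids them too.

We call a cusp a *conifold point* if, in a coordinate $t$ with $x=e^{2\pi it}$ and for a suitable normalization of $\Omega$,
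$$\Pi_\gamma=\alpha_\gamma(x)+t\,\beta_\gamma(x),\qquad \beta_\gamma(0)=0\ \text{ for all }\gamma. \tag{1}$$
Here $\alpha_\gamma,\beta_\gamma$ are holomorphic at $x=0$ and linear in $\gamma$, some $\alpha_\gamma(0)$ is nonzero, and some $\beta_\gamma$ is not identically zero. This is the Picard-Lefschetz form of the periods when one or several 3-spheres collapse.

**Theorem 1.** *If the family has a conifold point, there is a closed disc $D\subset\mathbb H$ such that, for every $\gamma\in H_3(W,\mathbb C)$ and every $g\in G$, the period $\Pi_\gamma$ has a zero in the interior of $gD$.*

*Proof.* Let $V$ be $H_3(W,\mathbb C)$ modulo the classes whose period vanishes identically. Its dual is the span of the $\Omega(\tau)$.

By Deligne's theorem [7], the local system $H^3$ is a sum $\bigoplus S_i\otimes M_i$, compatibly with the Hodge decomposition, where the $S_i$ are irreducible variations and the $M_i$ are constant Hodge structures. Since $h^{3,0}=1$, the line $H^{3,0}$ lies in a single $S_i\otimes m$, with $m$ constant. Hence $V$ is irreducible. The same holds on every finite cover, so the identity component $\mathbf G$ of the Zariski closure of the monodromy acts irreducibly on $V$.

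Fix $\gamma\ne0$ in $V$, and a point $x_1$ at which some $\beta_{\gamma'}$ is nonzero. The functions $g\mapsto\alpha_{g\gamma}(0)$ and $g\mapsto\beta_{g\gamma}(x_1)$ are nonzero on the irreducible variety $\mathbf G$. Some monodromy therefore makes both nonzero. Monodromy only translates the zeros of a period, so we may assume $\alpha_\gamma(0)\ne0$ and $\beta_\gamma\not\equiv0$.

Then $\alpha_\gamma/\beta_\gamma=v^{-m}$ for some $m\geq1$ and some local coordinate $v$ at $x=0$. For a large integer $j$ put $v=j^{-1/m}s$, with $s$ in a small disc about $e^{i\pi/m}$. Choose the branch of $t$ with real part $j+O(1)$. Then $t=j+O(\log j)$, and
$$\frac{\Pi_\gamma}{j\beta_\gamma}=s^{-m}+1+O\Big(\frac{\log j}{j}\Big).$$
By Rouché's theorem $\Pi_\gamma$ has a zero.

By Hurwitz's theorem, having a zero in a given open disc is an open condition on $[\gamma]\in\mathbb P(V)$. As $\mathbb P(V)$ is compact, one disc $D$ serves for all $\gamma$. Applying this to $g^{-1}\gamma$ gives the statement for $gD$. ∎

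In particular the 2-cycle and the 4-cycle of the quintic do collapse, on other sheets. Some hypothesis is needed, since the D0-brane on a torus has constant period.

The uniformity of $D$ has a consequence for the whole spectrum. We model BPS branes by the semistable objects of a stability condition [8].

**Corollary 2.** *Suppose that the periods in Theorem 1 are the central charges of a continuous family of stability conditions $\sigma_\tau$, $\tau\in\mathbb H$. Then no nonzero object is semistable at every point of $\partial D$.*

*Proof.* The central charge of such an object would be nonzero on $\partial D$, and its grade would give a continuous argument for it there. The winding number would vanish, contradicting Theorem 1. ∎

Thus one contractible loop destabilizes every brane at some point along the way.

## 3 Typical Decay

We now turn from charges to the branes themselves. Let $M$ be a smooth complex projective Calabi-Yau threefold with $H^1(\mathcal O)=H^2(\mathcal O)=0$, of any Picard number. B-branes are objects of the bounded derived category $D(M)$.

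A stability condition $\sigma$ decomposes each $E\neq0$ into semistable factors, its decay products. Let $\phi^+(E)$ and $\phi^-(E)$ be their largest and smallest grades. The *spread*
$$s_\sigma(E)=\phi^+(E)-\phi^-(E)$$
vanishes exactly when $E$ is semistable. On the quintic, stability conditions have been constructed at large radius and at the Gepner point [9].

Monodromy acts by autoequivalences. Large radius monodromy is tensoring by a line bundle. Monodromy about the locus where the 6-brane is massless is the twist [10]
$$T(A)={\rm Cone}\big(R\Gamma(A)\otimes\mathcal O\to A\big).$$
Passing to another sheet replaces $\sigma$ by $\Phi\sigma$, or equivalently $E$ by $\Phi^{-1}E$. So the question can be posed with a single stability condition, and we need not assume that a family exists.

That circling a conifold point can force a decay was observed in [1], and was worked out for particular branes by Aspinwall and Douglas [11]. The growth of morphism spaces under powers of twists, and of grades under powers of one autoequivalence, is studied in [12]. The difficulty with a general monodromy is that later steps may undo earlier ones. We show that they rarely do.

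**Theorem 3.** *Let $\Gamma$ be a countable group of autoequivalences of $D(M)$, modulo shifts, containing a positive power of $T$ and the tensor product with an ample line bundle. Let $\Phi_n=h_n\cdots h_1$, where the $h_j$ are independent with a common law whose support contains $1$ and generates $\Gamma$ as a semigroup. There are $c,\delta,C>0$, and for each $\sigma$ a constant $C_\sigma$, such that for every $E\ne0$ and every $n$,*
$${\rm Prob}\big(s_\sigma(\Phi_nE)\le cn-C_\sigma\big)\le Ce^{-\delta n}.$$

For a one-parameter moduli space this becomes a count of sheets. Fix $o\in\mathbb H$ and put $|g|=d(o,go)$, in curvature $-1$. The number of $g\in G$ with $|g|\le R$ is of order $e^R$.

**Corollary 4.** *Let $G$ be a Fuchsian group of finite covolume, and $\rho$ a homomorphism from $G$ onto a group $\Gamma$ as in Theorem 3. There are $c,\delta,C>0$ such that, for every $\sigma$ and every $E\neq0$,*
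$$\#\{g:\ |g|\le R,\ \ s_\sigma(\rho(g)^{-1}E)\le cR-C_\sigma\}\le Ce^{(1-\delta)R}.$$

Take $\sigma$ at the Gepner point of the quintic. Then every brane, and in particular every state of the large radius spectrum, is unstable at all but an exponentially small fraction of the Gepner points of Teichmüller space. The form of the bound cannot be improved. For a large radius $\sigma$, a point of $M$ is stable on the roughly $e^{R/2}$ sheets reached by shifting the $B$-field.

To prove these statements, we first replace the spread by a quantity independent of $\sigma$. Let $L\in\Gamma$ be the tensor product with a very ample bundle $\mathcal O(1)$. Write ${\rm top}\,A$ for the largest degree in which a complex $A$ has cohomology, and $A^\vee$ for its derived dual. For an exact functor $U$ and an autoequivalence $\Phi$ put
$${\rm top}\,U=\sup_{A\neq0}\,({\rm top}\,UA-{\rm top}\,A),\qquad \Phi^\vee(A)=(\Phi(A^\vee))^\vee,$$
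$$w(A)={\rm top}\,A+{\rm top}\,A^\vee,\qquad \ell(\Phi)={\rm top}\,\Phi+{\rm top}\,\Phi^\vee .$$

Minimal local resolutions show that $A$ has no cohomology below degree $-{\rm top}\,A^\vee$, so $w\ge0$. Also $w(\Phi A)\le w(A)+\ell(\Phi)$. Taking $A=\mathcal O$ gives $\ell\ge0$, and $\ell$ is subadditive. Both $w$ and $\ell$ are unchanged by shifts. By Orlov's theorem $\Phi$ has a Fourier-Mukai kernel $K$ on $M\times M$, and ${\rm top}\,\Phi\le{\rm top}\,K+3$.

We have $L^\vee=L^{-1}$, $T^\vee=T^{-1}$ and $T\mathcal O=\mathcal O[-2]$. Iterating the defining triangle shows that, for $k\geq1$, the following objects have filtrations with the listed factors, where $0\le j<k$:
$$T^kA:\ \ A,\ \ R\Gamma(A)\otimes\mathcal O[1-2j];\qquad\quad T^{-k}A:\ \ A,\ \ R\Gamma(A)\otimes\mathcal O[2+2j]. \tag{2}$$
Hence ${\rm top}\,T^k=2k$ and $0\le{\rm top}\,T^{-k}\le1$.

The geometric input is that almost every twist by a line bundle detects the top of a complex.

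**Lemma 5.** *Let $Y$ be a smooth projective variety, possibly a point, and $p:M\times Y\to Y$ the projection. If $A\in D(M\times Y)$ is nonzero, then ${\rm top}\,Rp_*(A(a))\ge{\rm top}\,A$ for all but at most three integers $a$.*

*Proof.* Suppose that $a_1<\dots<a_4$ all fail. By Serre vanishing, choose $a_5>a_4$ with ${\rm top}\,Rp_*(A(a_5))={\rm top}\,A$. Every increasing sequence of five degrees is the type of a pure resolution of a module of finite length over $\mathbb C[x_0,\dots,x_3]$ [13]. This gives an exact complex
$$0\to\mathcal O(a_1)^{n_1}\to\cdots\to\mathcal O(a_5)^{n_5}\to0,\qquad n_i>0,$$
on $\mathbb P^3$. Pull it back by a morphism $M\to\mathbb P^3$ defined by sections of $\mathcal O(1)$, and tensor with $A$. It follows that ${\rm top}\,Rp_*(A(a_5))\le\max_{i\le4}{\rm top}\,Rp_*(A(a_i))<{\rm top}\,A$, a contradiction. ∎

**Lemma 6.** *For each $\sigma$ there is $C_\sigma$ with $|s_\sigma(A)-w(A)|\le C_\sigma$ for all $A\ne0$.*

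*Proof.* By Lemma 5, $H^i(A(a))\ne0$ for some $0\le a\le3$ and $i\ge{\rm top}\,A$. Serre duality gives a nonzero map $A[i]\to\mathcal O(-a)[3]$, so ${\rm top}\,A\le-\phi^-(A)+C$. The same argument for $A^\vee$ gives ${\rm top}\,A^\vee\le\phi^+(A)+C$.

Conversely, the semistable factor $S$ of grade $\phi^+(A)$ maps nontrivially to $A$. Hence $-{\rm top}\,A^\vee\le{\rm top}\,S\le-\phi^+(A)+C$. The factor $S'$ of grade $\phi^-(A)$ receives a nonzero map from $A$, so ${\rm top}\,A\ge-{\rm top}\,S'^\vee\ge-\phi^-(A)-C$. ∎

Fix $k\ge8$ with $T^k\in\Gamma$. The next lemma says that degrees add across factors of $T^k$, provided that each intervening functor passes a test involving that functor alone.

**Lemma 7.** *Let $A_0\neq0$, and let $U_1,\dots,U_r$ be autoequivalences. Suppose that*
$${\rm top}\,R\Gamma(A_0)\ge{\rm top}\,A_0-4,\qquad {\rm top}\,R\Gamma(U_i\mathcal O)\ge{\rm top}\,U_i-4\ \ (i<r),$$
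*and ${\rm top}\,U_r\mathcal O\ge{\rm top}\,U_r-4$. Then*
$${\rm top}\,(U_rT^k\cdots U_1T^kA_0)={\rm top}\,R\Gamma(A_0)+\sum_{i<r}{\rm top}\,R\Gamma(U_i\mathcal O)+{\rm top}\,U_r\mathcal O+r(2k-3).$$

*Proof.* Suppose that ${\rm top}\,R\Gamma(A)\ge{\rm top}\,A-4$ and ${\rm top}\,U\mathcal O\ge{\rm top}\,U-7$, and apply $U$ to the first filtration in (2). Put $d={\rm top}\,R\Gamma(A)+{\rm top}\,U\mathcal O$. The factor $UA$ has top degree at most $d+11$, and the others have top degrees $d+2j-1$. The factor with $j=k-1$ exceeds all the rest by at least two, so its top cohomology cannot cancel. Thus
$${\rm top}\,UT^kA={\rm top}\,R\Gamma(A)+{\rm top}\,U\mathcal O+2k-3. \tag{3}$$

Put $A_i=U_iT^kA_{i-1}$. For $i<r$, apply (3) to $A_{i-1}$ with $U=R\Gamma\circ U_i$ and with $U={\rm id}$. This gives
$${\rm top}\,R\Gamma(A_i)={\rm top}\,R\Gamma(U_i\mathcal O)+{\rm top}\,T^kA_{i-1}\ge{\rm top}\,A_i-4 .$$
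So the hypothesis on $A$ propagates. Apply (3) once more with $U=U_r$, and add the identities. ∎

To control both ends of a complex at once we use
$$Q=T^kLT^{-k},\qquad F=T^{-k}\mathcal O(1),\qquad P=T^{-k}\mathcal O(-1).$$
By (2) and Kodaira vanishing, ${\rm top}\,F=0$ and ${\rm top}\,P=1$, and both top cohomology sheaves have positive rank. Tensoring with $F$ or $P$ therefore raises the top degree of any complex by exactly $0$ or $1$. Adjunction gives $R\Gamma(LT^{-k}A)=R\Gamma(F\otimes A)$.

Consider a product
$$\Phi=\hat B_r\,Q\,\hat B_{r-1}\cdots Q\,\hat B_0,\qquad r\geq1. \tag{4}$$
An interior *block* has the form $\hat B=L^bBL^a$, with its own integers $a,b$. The first block is $\hat B_0=L^bB_0$ and the last is $\hat B_r=B_rL^a$. Call a block *good* if it satisfies the two conditions for its position:

- first: ${\rm top}\,R\Gamma(F\otimes\hat BE)\ge{\rm top}\,BE$ and ${\rm top}\,R\Gamma(\hat B^\vee E^\vee)\ge{\rm top}\,B^\vee E^\vee$;
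- interior: ${\rm top}\,R\Gamma(F\otimes\hat B\mathcal O)\ge{\rm top}\,B-3$ and ${\rm top}\,R\Gamma(\hat B^\vee P)\ge{\rm top}\,B^\vee-3$;
- last: ${\rm top}\,\hat B\mathcal O\ge{\rm top}\,B-3$ and ${\rm top}\,\hat B^\vee P\ge{\rm top}\,B^\vee-3$.

Suppose that all blocks are good. Lemma 7 applies to $\Phi E$, with $A_0=LT^{-k}\hat B_0E$, $U_i=LT^{-k}\hat B_i$ for $i<r$, and $U_r=\hat B_r$. Since $Q^\vee=T^{-k}L^{-1}T^k$, it also applies to $\Phi^\vee E^\vee$, with $A_0=\hat B_0^\vee E^\vee$ and $U_i=\hat B_i^\vee T^{-k}L^{-1}$. Adding the two results and using $4k-12\geq20$, we get
$$w(\Phi E)\ \ge\ w(B_0E)+\sum_{i=1}^r\big(\ell(B_i)+20\big). \tag{5}$$

Now fix $B$, and let $a,b$ be independent and uniform in $\{1,\dots,N\}$. Then
$${\rm Prob}(\text{the block is bad})\le 12/N. \tag{6}$$
Indeed, if $K$ is the kernel of $B$, Lemma 5 gives ${\rm top}\,B\mathcal O(a)\ge{\rm top}\,K\ge{\rm top}\,B-3$ for all but three $a$. For each remaining $a$, Lemma 5 applied to $F\otimes B\mathcal O(a)$ excludes at most three $b$. The dual condition is treated in the same way, using the tensor product of $P$ with the kernel of $B^\vee$. The first and last blocks need only one of these two steps. We fix $N\geq12(3e)^4$.

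It remains to deal with bad blocks. Holding most of a random product fixed and resampling a few marked steps is an idea of Gouëzel, which Péneau has developed for matrices [14]. Here we combine it with a Peierls argument.

Take arbitrary autoequivalences $\Psi_0,\dots,\Psi_m$ and independent uniform $a_i,b_i\in\{1,\dots,N\}$, and form
$$\Phi=\Psi_m\,(L^{a_m}QL^{b_m})\,\Psi_{m-1}\cdots\Psi_1\,(L^{a_1}QL^{b_1})\,\Psi_0 .$$
Call the $m$ displayed copies of $Q$ *separators*. They put $\Phi$ in the form (4). As long as a separator remains and some block is bad, *condemn* the first bad block and merge it with its neighbours. This removes the one or two separators that bound it. At the end either no separator remains, or (5) holds for the surviving ones.

**Lemma 8.** *The following bounds hold uniformly in $E$ and the $\Psi_i$. At least $m/2$ separators are removed with probability at most $e^{-m}$. Any given $q$ consecutive separators are all removed with probability at most $Ce^{-q}$.*

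*Proof.* Each removed separator bounds exactly one condemned block, and condemned blocks are nested or disjoint. So the family of condemned blocks is determined by marking each removed separator as an opening or closing bracket. Unmatched brackets belong to blocks that reach an end of the word.

Fix a marking with $q'$ brackets. It describes at least $q'/2$ blocks. The exponents at the ends of an outermost block occur neither in its interior $B$ nor in any other block of the family. Integrate over them using (6), delete that block from the family, and repeat. The probability that all these blocks are bad is at most $(12/N)^{q'/2}\le(3e)^{-2q'}$.

There are at most $3^m$ markings, which gives the first bound. For the second, the final block containing the given separators contains $q'\ge q$ separators, all removed. It has at most $q'$ positions and $2^{q'}$ markings. Sum over $q'$. ∎

*Proof of Theorem 3.* After grouping the steps in batches of a fixed length, we may assume that their law charges all the elements $L^aQL^b$ with $1\le a,b\le N$. We can then sample each step as follows. With a fixed probability $\epsilon>0$ the step is *special*, and equals $L^aQL^b$ with $a,b$ uniform. Otherwise it is drawn from another fixed law.

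The number $m$ of special steps is at least $\epsilon n/2$, outside an event of probability $e^{-\epsilon n/8}$. Condition on their positions and on all the other steps. By Lemma 8 and (5), $w(\Phi_nE)\ge10m$ outside an event of probability $e^{-m}$. Now apply Lemma 6. ∎

*Proof of Corollary 4.* Passing to a subgroup of finite index and treating each coset separately, we may assume that $G$ is torsion-free. We use the Furstenberg-Lyons-Sullivan discretization of Brownian motion. This is a probability measure $p$ on $G$, of full support, whose random walk $g_n=h_1\cdots h_n$ has these properties:

- (P1) $\sum_g p(g)e^{\kappa|g|}<\infty$ for some $\kappa>0$ [15].
- (P2) $\sum_n{\rm Prob}(g_n=g)\asymp e^{-|g|}$ [16].
- (P3) Almost surely $|g_n|/n$ tends to a constant $v>0$, and $g_no$ converges to a boundary point that is uniformly distributed as seen from $o$ [16].

Let $\mathcal S$ be the set of $g$ with $R\le|g|<R+1$ and $w(\rho(g)^{-1}E)\le c'R$. By (P2),
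$$\#\mathcal S\le Ce^R\sum_n{\rm Prob}(g_n\in\mathcal S).$$
For small $\eta$, the terms with $n<\eta R$ have an exponentially small sum, by (P1) and Markov's inequality. If $c'<c\eta$, so do the terms with $n\ge\eta R$, by the proof of Theorem 3 applied to $\rho(g_n)^{-1}$. Sum over the shells between $R/2$ and $R$, bound the inner ball by $Ce^{R/2}$, and use Lemma 6. ∎

## 4 Conifold Winding

The inequality (5) retains the terms $\ell(B_i)$, which we have not yet used. They are enough to determine the spread exactly on the quintic.

We take the $\psi$-plane with its five conifold points removed. It has hyperbolic area $8\pi$, and its fundamental group $G$ is free on loops $x_0,\dots,x_4$. With $\mathcal O(1)$ now the hyperplane bundle, put $\Theta=TL$. The monodromy is $\rho(x_j)=\Theta^jT\Theta^{-j}$. Since $\Theta^5=[2]$ [17], the loop at infinity acts as $L^{\pm5}$ up to shift.

The rays $\psi^5\in(1,\infty)$ cut $\mathbb H$ into ideal decagons, centred at the Gepner points $go$. Follow a geodesic from $o$ in a uniformly random direction, and let $g(R)$ label the decagon reached at distance $R$.

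**Theorem 9.** *For every stability condition $\sigma$ on the quintic and every $E\ne0$,*
$$\frac{s_\sigma\big(\rho(g(R))^{-1}E\big)}{R\log R}\ \longrightarrow\ \frac{5}{2\pi^2}\qquad\text{in probability.}$$

*Proof.* Write $g$ as a reduced word in syllables $x_j^{k}$, and define its *winding* $\nu(g)$ to be the sum of the numbers $|k|-1$. Then $\nu(gg')\le\nu(g)+\nu(g')+1$. We show that the spread is twice the winding, to leading order. Below, $O_P$ denotes a bound in probability.

*Upper bound.* The word for $g$ records the sides crossed by the geodesic from $o$ to $go$. At a conifold cusp, in the coordinate $t$ of (1), the sides are vertical lines at unit spacing, and a syllable crosses $|k|$ consecutive ones. If $|k|\ge2$, the geodesic passes within bounded distance of the Gepner points just before and after the syllable. So there are $O(|g|+1)$ such syllables, and for each of them
$$|u\,x_j^k\,u'|=|u|+2\log|k|+|u'|+O(1). \tag{7}$$

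Cut the geodesic where it enters and leaves a fixed family of disjoint horoballs. This writes $g$ as a product of $O(|g|+1)$ factors, each a generator or a power of one of finitely many parabolics. Large radius factors have bounded $\ell$, and $\ell(\rho(x_j^k))=2|k|+O(1)$ by (2). Hence
$$\ell(\rho(g)^{\pm1})\le\Lambda(g):=2\nu(g)+C(|g|+1). \tag{8}$$

*Size of the winding.* This is a version of Khinchin's law for continued fractions; see [18] for Fuchsian groups. Let $y={\rm Im}\,t$ on the five conifold horoballs ${\rm Im}\,t\ge1$, and $y=0$ elsewhere. An excursion along a semicircle of Euclidean radius $h$ crosses $2h+O(1)$ sides and has $\int y\,ds=\pi h+O(1)$. Large circles equidistribute, so the endpoint of our ray is at distance $O_P(1)$ from $g(R)o$. Therefore
$$\nu(g(R))=\frac2\pi\int_0^Ry\,ds+O_P(R).$$

First let the initial vector be distributed by Liouville measure, and fix a large $K$. The region $y\geq x$ has area $5/x$. So the geodesic reaches height $KR$ by time $R$ with probability $O(1/K)$. The function $f=\min(y,KR)$ has mean $\frac5{8\pi}\log R+O_K(1)$ and mean square $O(KR)$. By the spectral gap of the surface, its correlations along the flow are $O(e^{-\delta s}\|f\|_2^2)$. Thus $\int_0^Rf\,ds$ has variance $O(KR^2)$. Geodesics with the same endpoint approach each other exponentially, so the resulting law of large numbers also holds for rays from $o$:
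$$\frac{\nu(g(R))}{R\log R}\to\frac2\pi\cdot\frac5{8\pi}=\frac5{4\pi^2}\quad\text{in probability.} \tag{9}$$

*Lower bound for one step.* We use the walk $g_n$ with properties (P1)–(P3). By (P1), a step $h$ has $|h|>(2/\kappa)\log x$ with probability $O(x^{-2})$. For shorter steps use $p(h)\le Ce^{-|h|}$, which follows from (P2), together with (7) and $\sum_{|u|\le r}e^{-|u|}=O(r+1)$. For $i=1,2$ this gives
$${\rm Prob}(h\text{ has at least }i\text{ syllables with }|k|\ge x)\le Cx^{-i}(\log x)^{i+1}\qquad(x\geq2).$$

Let $\nu'(h)$ be the winding of $h$ without the contribution of its largest syllable. Since $|h|$ has moments of all orders, it follows that $\nu'(h)$ has finite mean and that ${\rm Prob}(\Lambda(h)>x)=O(x^{-3/4})$. In particular $\min(\Lambda(h),\Lambda(h'))$ has finite mean for two independent steps.

Split $h$ at its largest syllable. By subadditivity of $\ell$, (7) and (8),
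$$\ell(\rho(h)^{-1})\ge2\nu(h)-4\nu'(h)-C(|h|+1). \tag{10}$$

*Lower bound for the walk.* Run the merging procedure of Section 3 on $\rho(g_n)^{-1}$, with $L^5$ in place of $L$. Each $B_i$ is a product of consecutive steps. Splitting it at the step with largest $\Lambda$, and using (8), gives
$$\ell(B_i)\ge\sum_{j\in B_i}\ell(\rho(h_j)^{-1})-2\sum_{j<j'\in B_i}\min\big(\Lambda(h_j),\Lambda(h_{j'})\big).$$

Condition on the positions of the special steps and on the other steps. If $q$ special steps lie between $j$ and $j'$, these two steps end in the same block with probability at most $Ce^{-q}$, by Lemma 8. The number $q$ is independent of $h_j$ and $h_{j'}$, and the mean of $e^{-q}$ decays exponentially in $j'-j$. Special steps have bounded $\Lambda$. So the sum over pairs, taken over all blocks, has mean $O(n)$.

By the same estimate $B_0$ contains $O_P(1)$ steps, whose omission costs $O_P(1)$. Each surviving special step costs $O(1)$. Now (5), (10) and the subadditivity of $\nu$ give $w(\rho(g_n)^{-1}E)\ge2\nu(g_n)-O_P(n)$. Together with (8),
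$$w(\rho(g_n)^{-1}E)=2\nu(g_n)+O_P(n). \tag{11}$$

*From the walk to the geodesic.* Take the ray from $o$ to the limit point of the walk. By (P3) its direction is uniform. Seen from $g_no$, the limit point is uniform and independent of $g_n$. So $g_no$ lies within $O_P(1)$ of the ray, at a parameter $R_n$ with $R_n/n\to v$ in probability.

Choose $n=\lfloor R/v\rfloor$. The words $g(R)$ are initial segments of one another, so $\nu(g(R))$ is monotone, and the winding of $g(R)^{-1}g(R_n)$ is at most $|\nu(g(R))-\nu(g(R_n))|$. By (9) at the radii $(1\pm\eta)R$, with $\eta\to0$, this is $o(R\log R)$ in probability. The element $g(R_n)^{-1}g_n$ is bounded in probability. By (8), replacing $g_n$ by $g(R)$ therefore changes both sides of (11) by $o(R\log R)$ in probability. The theorem follows from (9) and Lemma 6. ∎

To leading order, then, each turn about a conifold point adds two units of grade to the spread, whatever the brane and whatever the stability condition.

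These results concern individual branes on distant sheets. They do not locate the walls inside one fundamental domain, where the examples of [1] lie, and they leave open whether another brane of the same charge is stable where the first has decayed. It would be interesting to know how the long chains of decay products found here appear among split attractor flows.
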